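\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fib}{\mathcal{F}ib}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Complete Anisotropy of Fibonacci Categories\\ from the Associative Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a single instance of the associative law we derive the theorem of Booker and Davydov that all tensor powers of a Fibonacci category are completely anisotropic. The same argument covers every product of Fibonacci categories in which no two factors have mutually inverse braidings. It needs no NIM-representations, module categories or Frobenius--Perron dimensions.

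Maximality of the corresponding chiral algebras follows.
\end{abstract}
\tableofcontents

\section{Introduction}

The extensions of a rational chiral algebra can be found inside its category of representations, where they appear as commutative algebras with trivial twist \cite{KO,HKL}. When the unit object is the only indecomposable separable algebra of this kind, the category is said to be {\em completely anisotropic} \cite{DMNO}. This property need not pass to tensor powers, since these contain new objects with trivial twist.

A {\em Fibonacci} category has simple objects $I$ and $X$ with $X\ot X=I\oplus X$. Its ribbon versions $\fib_u$ are indexed by the primitive tenth roots of unity. Booker and Davydov \cite{BD} showed that $\fib_u^{\bt\ell}$ is completely anisotropic for every $\ell$. They also noted that the same holds for $\fib_{u_1}\bt\dots\bt\fib_{u_\ell}$ provided that $u_iu_j\neq1$ for all $i,j$. The purpose of this paper is to give a short proof of the statement in this general form (theorem \ref{main}). The twist excludes summands of an algebra in which $X$ occurs in just one or two of the factors. The difficulty lies with longer summands such as $X^{\bt5}\in\fib_u^{\bt5}$, whose twist is trivial.

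We know of three earlier approaches. The proof in \cite{BD} passes to the semi-simple category of modules over the algebra and classifies all NIM-representations of the fusion rule. Alternatively, one can argue by induction from the classification of \'etale algebras in a product of two braided fusion categories, due to Davydov, Nikshych and Ostrik \cite[Theorem 3.6]{DNO}. Finally, Neupert, He, von Keyserlingk, Sierra and Bernevig \cite{N} treat powers of the unitary Fibonacci category in the language of anyon condensation. They do so in their main text by a dimension estimate, and again in their supplement as a case of $SO(3)$ at odd level. This last argument is the shortest we know and the closest to ours. It starts from the fact that modules over the algebra form a fusion category, and proves by induction on the number of non-trivial factors that free modules stay simple. A summand with three or more factors is then excluded by comparing the dimensions of such modules.

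We share with \cite{N} the plan of examining a summand $W$ with as few non-trivial factors as possible, and of treating one or two factors separately. An induction on supports occurs already in \cite{BD}. The new step is the treatment of three or more factors (proposition \ref{key}): we exhibit a subobject of $W\ot W\ot W$ on which one bracketing of the triple product vanishes and the other does not. This works directly from the definition of an algebra, so there is no category of modules to construct, no Maschke theorem to prove and no dimensions to compare. The step is modelled on the commutator identity
$$[(a,1,g),(1,b,h)]=(1,1,[g,h])$$
in a product of three groups, which underlies Ribet's lemma on subgroups of products of perfect groups \cite{Ri}.

Sections \ref{prel} and \ref{secfib} fix the definitions and compute the twist. The proof is in section \ref{secalg}, and section \ref{secapp} recovers the application to chiral algebras given in \cite{BD}.

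\section{Preliminaries}\label{prel}

We work over an algebraically closed field $k$ of characteristic zero. Associativity and unit constraints are omitted from formulas.

\subsection{Ribbon categories}

We use the following standard facts about fusion categories (see \cite{EGNO,Tu}). A self-dual object $U$ comes with morphisms $\ev_U:U\ot U\to I$ and $\coev_U:I\to U\ot U$ such that
\begin{equation}\label{zig}
(1_U\ot\ev_U)(\coev_U\ot1_U)=1_U=(\ev_U\ot1_U)(1_U\ot\coev_U).
\end{equation}
In a ribbon fusion category with braiding $c$, the twist $\theta_U$ of a simple object is a scalar, and
\begin{equation}\label{rib}
\theta_{U\ot U}=\theta_U^2\,c_{U,U}^2,\qquad \tr(c_{U,U}^{\pm1})=\theta_U^{\pm1}\dim(U).
\end{equation}
In a Deligne product, compositions, tensor products, braidings and twists are computed factor by factor. The space of morphisms $U\bt V\to U'\bt V'$ is the tensor product of the spaces of morphisms $U\to U'$ and $V\to V'$. In particular $f\bt g\neq0$ whenever $f\ne0$ and $g\neq0$.

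\subsection{Algebras}

An {\em algebra} in a fusion category $\cC$ is a non-zero object $A$ with an associative multiplication $\mu:A\ot A\to A$ and a unit $\iota:I\to A$. It is {\em connected} if $\cC(I,A)=k\iota$. It is {\em simple} if its only ideals are $0$ and $A$, and {\em indecomposable} if it is not a direct product of two algebras.

We call $A$ {\em Frobenius} if, for some $\epsilon:A\to I$, the pairing $e=\epsilon\mu$ is non-degenerate. This means that $e(f\ot1_A)\neq0$ for every non-zero $f:U\to A$. If $U$ is simple and self-dual, then the only simple summands of $A$ that can pair with it are copies of $U$. For such $U$ we therefore have:
\begin{equation}\label{pair}
\text{for each non-zero } f:U\to A\text{ there is } g:U\to A\text{ with } e(f\ot g)\neq0.
\end{equation}

Now let $\cC$ be ribbon. An algebra is {\em commutative} if $\mu c_{A,A}=\mu$, and {\em ribbon} if in addition $\theta_A=1_A$. As in \cite{BD}, it is {\em separable} if it is Frobenius with respect to the trace form
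$$\epsilon=\ev_A\,c_{A,A^*}\,(\mu\ot1_{A^*})(1_A\ot\coev_A),$$
where $\ev_A:A^*\ot A\to I$ and $\coev_A:I\to A\ot A^*$ are the duality morphisms. The category $\cC$ is {\em completely anisotropic} if $I$ is its only indecomposable separable ribbon algebra. The variant of this definition used in \cite{DMNO} is covered at the end of section \ref{secalg}.

The next lemma is well known (compare \cite[Section 1]{KO}) and serves only to pass between these notions.

\begin{lemma}\label{conv}
A commutative algebra $A$ is connected and Frobenius if either
\begin{enumerate}
\item[(i)] $A$ is indecomposable, separable and ribbon, or
\item[(ii)] $A$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $R=\cC(I,A)$ is a finite-dimensional commutative $k$-algebra. It acts on $A$ by the operators $L_r=\mu(r\ot1_A)$.

(i) Here $A$ is Frobenius by definition, and $e(r\ot s)=\tr(L_{rs})$ for $r,s\in R$. This trace vanishes if $r$ is nilpotent, so $R$ is reduced by (\ref{pair}). A non-trivial idempotent of $R$ would decompose $A$. Hence $R=k$.

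(ii) By commutativity every right ideal of $A$ is an ideal. So $L_r$ is onto for each $r\neq0$. Thus $R$ has no zero divisors and $R=k$. Choose $\epsilon$ with $\epsilon\iota=1$. The largest subobject $N\subseteq A$ such that $\epsilon\mu$ vanishes on $N\ot A$ is a right ideal, by associativity. It does not contain the unit, so $N=0$.
\end{proof}

\section{Fibonacci categories}\label{secfib}

\subsection{Twist}

Consider a ribbon fusion category with simple objects $I,X$ and with $X\ot X=I\oplus X$. The braiding $c_{X,X}$ acts by a scalar $w$ on the summand $I$ and by a scalar $u$ on the summand $X$. Following \cite{BD} we denote such a category by $\fib_u$. We need only the following known fact about it, which can be checked without solving the pentagon or hexagon equations.

\begin{lemma}\label{twist}
In $\fib_u$ we have $\theta_X=u^{-2}$, and $u$ is a primitive tenth root of unity.
\end{lemma}
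\begin{proof}
The first formula in (\ref{rib}) gives $\theta_X=\theta_X^2u^2$ and $1=\theta_X^2w^2$. Thus $\theta_X=u^{-2}$ and $w^2=u^4$. With $d=\dim(X)$ the second formula reads $w^{\pm1}+u^{\pm1}d=u^{\mp2}d$, that is,
$$w=du^{-2}(1-u^3),\qquad w^{-1}=-du^{-1}(1-u^3).$$
Dividing, we get $w^2=-u^{-1}$, so $u^5=-1$. If $u=-1$, then $2d=w=\pm1$, which contradicts $d^2=d+1$.
\end{proof}

\subsection{Products}

From now on
$$\cC=\fib_{u_1}\bt\dots\bt\fib_{u_\ell}.$$
For $S\subseteq\{1,\dots,\ell\}$ let $X_S$ be the external product with $X$ in the positions belonging to $S$ and $I$ elsewhere. These are all the simple objects of $\cC$. They are self-dual and satisfy
\begin{equation}\label{fus}
X_S\ot X_S=\bigoplus_{T\subseteq S}X_T,\qquad \theta_{X_S}=\prod_{i\in S}u_i^{-2}.
\end{equation}

\section{Algebras in products of Fibonacci categories}\label{secalg}

\subsection{Minimal summands}

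The following proposition is the main step. It makes no use of the braiding.

\begin{proposition}\label{key}
Let $A$ be a connected Frobenius algebra in $\cC$. Let $S$ be minimal, under inclusion, among the non-empty sets for which $X_S$ is a summand of $A$. Then $|S|\leq2$.
\end{proposition}
\begin{proof}
Suppose that $|S|\geq3$, and renumber the factors so that $1,2\in S$. Regard $\cC$ as a product of three categories: the first factor, the second factor, and all the others together. Accordingly write
$$W=X_S=X\bt Y\bt Z.$$
By (\ref{fus}) we have $Z\ot Z=I\oplus K$, where $K$ is non-zero and does not contain $I$. Let $j:K\to Z\ot Z$ be the inclusion. Fix an embedding $f:W\to A$, and use (\ref{pair}) to choose $g:W\to A$ with $e(f\ot g)\neq0$.

We first find the product on two subobjects of $W\ot W$:
\begin{align*}
a&=\coev_X\bt1_{Y\ot Y}\bt j:& I\bt(Y\ot Y)\bt K&\longrightarrow W\ot W,\\
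b&=1_{X\ot X}\bt\coev_Y\bt1_{Z\ot Z}:& (X\ot X)\bt I\bt(Z\ot Z)&\longrightarrow W\ot W.
\end{align*}
The source of $a$ is a sum of objects $X_T$ with $\emptyset\neq T\subsetneq S$. None of these occurs in $A$, so
\begin{equation}\label{ea}
\mu(f\ot f)\,a=0.
\end{equation}
The source of $b$ is a sum of such objects and one copy of $I$. Since $A$ is connected, every morphism from it to $A$ is a multiple of $\iota(\ev_X\bt1_I\bt\ev_Z)$. The morphism $\mu(f\ot g)b$ is non-zero, because the image of $b$ contains the only copy of $I$ in $W\ot W$ and $\epsilon\mu(f\ot g)$ does not vanish on that copy. After rescaling $g$ we have
\begin{equation}\label{eb}
\mu(f\ot g)\,b=\iota\,(\ev_X\bt1_I\bt\ev_Z).
\end{equation}

Now consider the subobject marked by the braces in
$$W\ot W\ot W=(\underbrace{X\ot X}_{I}\ot\,X)\bt(Y\ot\underbrace{Y\ot Y}_{I})\bt(\underbrace{Z\ot Z}_{K}\ot\,Z).$$
Its inclusion $t=(\coev_X\ot1_X)\bt(1_Y\ot\coev_Y)\bt(j\ot1_Z)$ factors in two ways:
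\begin{align*}
t&=(a\ot1_W)\circ\big(1_X\bt(1_Y\ot\coev_Y)\bt1_{K\ot Z}\big)\\
 &=(1_W\ot b)\circ\big((\coev_X\ot1_X)\bt1_Y\bt(j\ot1_Z)\big).
\end{align*}
The first factorisation and (\ref{ea}) give
$$\mu(\mu\ot1_A)(f\ot f\ot g)\,t=0.$$
The second factorisation and (\ref{eb}), together with the unit axiom and (\ref{zig}) for $X$, give
$$\mu(1_A\ot\mu)(f\ot f\ot g)\,t=f\circ(1_X\bt1_Y\bt j'),\qquad j'=(1_Z\ot\ev_Z)(j\ot1_Z).$$
Here $j'\neq0$, since $(j'\ot1_Z)(1_K\ot\coev_Z)=j$ by (\ref{zig}). As $f$ is an embedding, the second triple product is non-zero. This contradicts the associativity of $\mu$.
\end{proof}

\subsection{Complete anisotropy}

\begin{theorem}\label{main}
Suppose that $u_iu_j\neq1$ for all $i\neq j$. Then $I$ is the only connected Frobenius algebra with trivial twist in $\cC=\fib_{u_1}\bt\dots\bt\fib_{u_\ell}$. In particular $\cC$ is completely anisotropic. This applies to $\fib_u^{\bt\ell}$ for all $u$ and $\ell$.
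\end{theorem}
\begin{proof}
Let $A\neq I$ be such an algebra. Being connected, it has a simple summand other than $I$. By proposition \ref{key} it has a summand $X_{\{i\}}$ or $X_{\{i,j\}}$. By (\ref{fus}) the twist of this summand is $u_i^{-2}$ or $(u_iu_j)^{-2}$. By lemma \ref{twist}, $u_i$ has order $10$ and $(u_iu_j)^5=1$, so $u_iu_j$ has order $5$. Neither twist equals $1$, a contradiction.

Complete anisotropy follows by lemma \ref{conv}(i). For $\fib_u^{\bt\ell}$ the hypothesis holds because $u^2\neq1$.
\end{proof}

For simple commutative algebras neither separability nor triviality of the twist has to be assumed.

\begin{corollary}\label{simple}
Under the same hypothesis, $I$ is the only simple commutative algebra in $\cC$.
\end{corollary}
\begin{proof}
Such an algebra $A$ is connected and Frobenius by lemma \ref{conv}(ii). Let $U$ be a simple summand of $A$ and take $f,g$ as in (\ref{pair}). Commutativity gives $e(f\ot g)c_{U,U}^2=e(f\ot g)$. By (\ref{rib}), $c_{U,U}^2$ acts on the summand $I$ of $U\ot U$ as $\theta_U^{-2}$, so $\theta_U^2=1$. Also $\theta_U^5=1$ by (\ref{fus}). Hence $\theta_A=1_A$ and theorem \ref{main} applies.
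\end{proof}

\begin{remark}
In \cite{DMNO} complete anisotropy is defined using connected commutative algebras whose multiplication splits as a map of bimodules. Modules over such an algebra $A$ are semi-simple \cite[Proposition 2.7]{DMNO}, and the module $A$ has endomorphism ring $\cC(I,A)=k$. Thus $A$ is simple, and corollary \ref{simple} gives complete anisotropy in that sense too.
\end{remark}

\begin{remark}
As observed in \cite{BD}, the condition on the $u_i$ is necessary: $\fib_u\bt\fib_{u^{-1}}$ contains the diagonal algebra $I\oplus(X\bt X)$. The same algebra attains the bound in proposition \ref{key}. Non-degeneracy is needed as well, since $I\oplus X^{\bt5}$, with zero product on the second summand, is a connected ribbon algebra in $\fib_u^{\bt5}$.
\end{remark}

\section{Applications}\label{secapp}

Let $k=\mathbb{C}$. By a {\em rational} vertex operator algebra (VOA) we mean a simple, self-dual, $C_2$-cofinite VOA $\V$ of CFT type whose $\mathbb{N}$-gradable weak modules are completely reducible. An {\em extension} of $\V$ is a VOA containing $\V$ as a subalgebra with the same conformal vector. We call $\V$ {\em maximal} if it has no simple extension other than itself.

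We quote two general results. First, the category $\Rep(\V)$ of modules over a rational VOA is modular, with twist $e^{2\pi iL_0}$ \cite{Hu}. Second, an extension $\U$ of $\V$ is a commutative algebra in $\Rep(\V)$, whose multiplication is induced by the vertex operator map of $\U$ \cite[Theorem 3.2 and Remark 3.3]{HKL}. This direction of the correspondence does not require conformal weights to be positive.

\begin{corollary}
Let $\V$ be a rational VOA such that $\Rep(\V)$ is ribbon equivalent to $\fib_{u_1}\bt\dots\bt\fib_{u_\ell}$, with $u_iu_j\neq1$ for all $i\neq j$. Then $\V$ is maximal.
\end{corollary}
\begin{proof}
Let $\U$ be a simple extension. An ideal of the algebra $\U\in\Rep(\V)$ is stable under the vertex operators of $\U$, so it is $0$ or $\U$. By corollary \ref{simple}, $\U=\V$.
\end{proof}

\begin{example}
The Yang--Lee VOA $M(2,5)$ and the affine VOAs $G_{2,1}$ and $F_{4,1}$ have the Fibonacci fusion rule. Their non-vacuum irreducible modules have conformal weights $-1/5$, $2/5$ and $3/5$. By lemma \ref{twist} their parameters $u$ are $e^{\pi i/5}$, $e^{3\pi i/5}$ and $e^{7\pi i/5}$ respectively. The category of modules over a tensor product of rational VOAs is the Deligne product of the categories of modules over the factors (see \cite{Mc}). Therefore
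$$M(2,5)^{\ot m}\ot G_{2,1}^{\ot n}\qquad\text{and}\qquad M(2,5)^{\ot m}\ot F_{4,1}^{\ot n}$$
are maximal for all $m,n\geq0$.
\end{example}

\end{document}
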